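\documentclass[12pt]{amsart}

\usepackage{amsthm, amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\title{Asymptotic linking without a linking form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of the theorem of Arnold and Vogel that the average asymptotic linking number of two divergence--free vector fields on a real homology three--sphere is their Hopf invariant. A count of intersections with a spanning surface replaces the Green kernel of the Laplacian, and it yields the Hopf invariant exactly at every finite time.
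\end{abstract}
\maketitle

\section{Introduction}

This article gives a short proof of Arnold's theorem on asymptotic linking~\cite{arn, ark}, in the general form due to Vogel~\cite{vog}. Throughout, $M$ is a closed connected oriented three--manifold with $H^1(M;\mathbb{R})=H^2(M;\mathbb{R})=0$, and $X,Y$ are smooth vector fields whose flows $\phi,\psi$ preserve a volume form $\mu$. Nothing is assumed about their zeros. The closed form $i_X\mu$ has a primitive $\eta_X$, and the Hopf invariant is
\begin{equation*}
\mathcal{H}(X,Y)=\int_M\eta_X\wedge i_Y\mu=\int_M\eta_X(Y)\,\mu~.
\end{equation*}

Close up the flow lines $\phi_{[0,T]}x$ and $\psi_{[0,S]}y$ by paths taken from a fixed ``system of short paths''. The theorem says that the linking number of the two loops, divided by $TS$, converges in $L^1(M\times M)$ as $T,S\to\infty$. The limit is the same for all such systems, and its integral is $\mathcal{H}(X,Y)$.

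Arnold's closing paths work for suitably generic fields. Vogel reached all fields by passing to $L^1$-convergence and closing up with minimal geodesics. He writes linking numbers as integrals of a singular linking form, which is built from the Green kernel of the Hodge Laplacian and controlled by de Rham's estimates~\cite{der}. The related results in~\cite{ci, kv, ls} also rest on linking forms.

We first close up each flow line through a base point, and we average over the base points as well. By a change of variables, the mean linking number of such a loop with a fixed curve is $T$ times the flux of $X$ through a surface spanning the curve. It follows at once that the mean linking number of the two loops is exactly $TS\,\mathcal{H}(X,Y)$. These loops are also additive in time, so their linking number is an ergodic sum. This is the content of Section~\ref{s:span} and Proposition~\ref{p:limit}, which by themselves prove the theorem for this way of closing up. No Hodge theory and no singular integrals are needed.

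Section~\ref{s:short} transfers the result to other closing paths. It covers the minimal geodesics of an arbitrary metric, and also every system of short paths in the sense of~\cite{vog}. Linking forms appear there only because Vogel's definition refers to one. Two points about geodesics need care. The bound on the contribution of two closing geodesics is stated in~\cite{vog} by analogy with straight lines; here Lemma~\ref{l:poly} takes its place. Moreover, closing geodesics can meet for a set of pairs $(x,y)$ of positive measure (Example~\ref{e:hopf}). We therefore also give a system, independent of $X$ and $Y$, for which this never happens (Example~\ref{e:exist}).

Several ideas are borrowed. The relation between flux and mean linking with one fixed curve is due to Arnold~\cite{arn}, and its analogue for geodesics is Santal\'o's formula, cf.~\cite{cha}. Closing up through base points is used by Kotschick and Vogel~\cite{kv}, who select these points by averaging, and by Lizarbe Chira and Schweitzer~\cite{ls}, whose loops in convex domains are the same as ours. Gambaudo and Ghys~\cite{gg} use base points to obtain cocycles of braids. Lemma~\ref{l:cut}(ii) is a simple case of the isoperimetric inequalities going back to Federer and Fleming~\cite{ff}.

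Both sides of Arnold's formula are quadratic in $\mu$, so we assume $\int_M\mu=1$. Integrals over $M^k$ refer to the product measure and are also called means; $\|\cdot\|$ is the $L^1$-norm. The letter $C$ denotes constants which do not depend on $T$, $S$ or the points involved.

\section{Spanning surfaces}\label{s:span}

In this section we compute the mean linking number of flow lines closed up through base points.

A loop is a closed piecewise smooth curve, possibly with self--intersections. Chains have real coefficients. We identify an arc with the sum of its pieces, and the reversed arc with its negative. For a combination of smooth maps $D_i:[0,1]^2\to M$ we put $\area(\sum a_iD_i)=\sum|a_i|\area(D_i)$.

\begin{defn}
The {\em linking number} of disjoint $1$-cycles $\Gamma,\Gamma'$ is the intersection number $\lk(\Gamma,\Gamma')=\Gamma\cdot D$, where $\partial D=\Gamma'$.
\end{defn}

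This is well defined because $H_1(M;\mathbb{R})=H_2(M;\mathbb{R})=0$. It is symmetric and bilinear, and it agrees with the definition by Poincar\'e duals, cf.~\cite{bt}. It is locally constant on the open set of disjoint pairs of loops, so it is measurable on every measurable family of loops.

Fix a Riemannian metric, with distance $d$. Let $\gamma(p,q)$ be the minimal geodesic from $p$ to $q$, parameterized by $[0,1]$. It is unique and depends smoothly on $(p,q)$ in an open set of full measure containing the diagonal, cf.~\cite{cha}. For small $\varepsilon$, an {\em $\varepsilon$-polygon} is a loop $\sum_i\gamma(z_i,z_{i+1})$ with $d(z_i,z_{i+1})<\varepsilon$ for all $i$. If it has three vertices, we call it an {\em $\varepsilon$-triangle}.

\begin{lem}\label{l:cut}
\begin{itemize}
\item[(i)] For small $\varepsilon>0$ and any $n$, every $\varepsilon$-polygon with at most $n$ vertices is a combination $\sum a_i\Delta_i$ of $3\varepsilon$-triangles with $\sum|a_i|\le C(\varepsilon,n)$. This equality uses only the relation $\gamma(q,p)=-\gamma(p,q)$.
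\item[(ii)] Every loop of length at most $\ell$ bounds a $2$-chain of area at most $C(\ell)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Fix a finite $\varepsilon$-dense subset of $M$, and replace each vertex $z_i$ by a point $z_i'$ of this set with $d(z_i,z_i')<\varepsilon$. The old and the new polygon differ by the sum of the $3\varepsilon$-triangles $z_iz_{i+1}z_{i+1}'$ and $z_iz_{i+1}'z_i'$. Only finitely many new polygons can occur, so it suffices to decompose each of them in some way. Such a polygon is null--homologous, and its sides are shorter than $3\varepsilon$. Singular homology can be computed with simplices of diameter less than $3\varepsilon$ \cite[Proposition~2.21]{hat}, so the polygon bounds a combination of such simplices. Now replace every edge by the minimal geodesic between its end points.

(ii) Fix a small $\varepsilon$ and cut the loop into $n\le\ell/\varepsilon+1$ arcs shorter than $\varepsilon$. The loop is the sum of the inscribed $\varepsilon$-polygon and $n$ loops shorter than $2\varepsilon$. By (i) it is a combination of loops shorter than $9\varepsilon$, with bounded sum of absolute coefficients. Each of these bounds a cone in normal coordinates, and these cones have uniformly bounded area.
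\end{proof}

For base points $p,q\in M$ we consider the loops
\begin{align*}
A_T(p,x)&=\gamma(p,x)+\phi_{[0,T]}x-\gamma(p,\phi_Tx)~,\\
B_S(q,y)&=\gamma(q,y)+\psi_{[0,S]}y-\gamma(q,\psi_Sy)~.
\end{align*}
The next lemma is stated for $A_T$, and it holds in the same way for $B_S$.

\begin{lem}\label{l:flux}
Let $\Gamma$ be a loop of length at most $\ell$, and let $T\ge0$. Then $A_T(p,x)$ is disjoint from $\Gamma$ for almost all $(p,x)$, and
\begin{equation*}
\int_{M^2}|\lk(A_T,\Gamma)|\le C(\ell)(1+T)~,\qquad
\int_{M^2}\lk(A_T,\Gamma)=T\int_\Gamma\eta_X~.
\end{equation*}
\end{lem}
\begin{proof}
Let $D:[0,1]^2\to M$ be smooth. The intersections of $\phi_{[0,T]}x$ with $D$ correspond to the preimages of $x$ under
\begin{equation*}
\Phi:[-T,0]\times[0,1]^2\longrightarrow M~,\qquad \Phi(t,z)=\phi_t(D(z))~.
\end{equation*}
Since $\phi_t$ preserves $\mu$ and $X$, the Jacobian of $\Phi$ is $\mu(X,\partial_1D,\partial_2D)$. Its sign is the sign of the intersection. By Sard's theorem, for almost every $x$ all intersections are transversal and lie in the interior of the arc and of the square. By the change of variables formula, their mean number is at most $CT\area(D)$, and their mean signed number is $T\int_Di_X\mu$.

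Geodesics are treated in the same way. Let $K\subset TM$ be the set of vectors of length at most $\diam(M)$, and put $\gamma_w(t)=\exp(tw)$ for $0\le t\le1$. The map $w\mapsto(\gamma_w(0),\gamma_w(1))$ from $K$ to $M^2$ has bounded Jacobian, and every minimal geodesic is one of the $\gamma_w$. Hence for every measurable function $F\ge0$ of a geodesic
\begin{equation}\label{g:geod}
\int_{M^2}F(\gamma(p,x))\le C\int_KF(\gamma_w)~.
\end{equation}
The geodesic flow $g_t$ preserves $K$ and, by Liouville's theorem, its volume. The intersections of $\gamma_w$ with $D$ correspond to the preimages of $w$ under
\begin{equation*}
(t,z,u)\longmapsto g_t(u)~,\qquad -1\le t\le0,\quad u\in K\cap T_{D(z)}M~.
\end{equation*}
This map has Jacobian $\pm\vol(u,\partial_1D,\partial_2D)$, where $\vol$ is the Riemannian volume form. Using \eqref{g:geod}, we conclude as before that almost every $\gamma(p,x)$ meets $D$ only transversally and at interior points, and that the mean number of intersections is at most $C\area(D)$.

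The map $(p,x)\mapsto(p,\phi_Tx)$ preserves the measure. So the same holds for $\gamma(p,\phi_Tx)$, and the signed contributions of the two geodesics in $A_T$ cancel in the mean. Thus
\begin{equation*}
\int_{M^2}|A_T\cdot D|\le C(1+T)\area(D)~,\qquad\int_{M^2}A_T\cdot D=T\int_Di_X\mu~.
\end{equation*}
A map $D$ which collapses the square to an arc of $\Gamma$ has no transversal intersections, so almost every $A_T$ misses $\Gamma$. Finally, sum over the squares of the chain given by Lemma~\ref{l:cut}(ii) and apply Stokes's theorem.
\end{proof}

\begin{thm}\label{t:exact}
For all $T,S\ge0$ the function
\begin{equation*}
f_{T,S}(p,x,q,y)=\lk\big(A_T(p,x),B_S(q,y)\big)
\end{equation*}
is defined almost everywhere on $M^4$ and is integrable, with $\|f_{T,S}\|\le C$ for $T,S\le1$. Moreover
\begin{equation*}
\int_{M^4}f_{T,S}=TS\,\mathcal{H}(X,Y)~.
\end{equation*}
\end{thm}
\begin{proof}
Apply Lemma~\ref{l:flux} to $\Gamma=B_S(q,y)$, whose length is at most $C(1+S)$. This gives the first assertions, and
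\begin{equation*}
\int_{M^4}f_{T,S}=T\int_{M^2}\int_{B_S(q,y)}\eta_X=T\int_0^S\!\!\int_M\big(\eta_X(Y)\circ\psi_s\big)\,\mu\,ds=TS\,\mathcal{H}(X,Y)~.
\end{equation*}
In the second equality the two geodesics in $B_S$ again cancel in the mean.
\end{proof}

\section{Systems of short paths}\label{s:short}

We now compare the loops $A_T,B_S$ with other ways of closing up. Let $\Sigma$ consist of one piecewise differentiable path $\sigma(a,b)$ from $a$ to $b$ for every $(a,b)\in M^2$. We assume that the loops
\begin{equation*}
\Gamma_T(x)=\phi_{[0,T]}x+\sigma(\phi_Tx,x)~,\qquad\Gamma'_S(y)=\psi_{[0,S]}y+\sigma(\psi_Sy,y)
\end{equation*}
depend measurably on $x$ and $y$. Let $\Omega_{T,S}\subset M^2$ be the set of pairs $(x,y)$ for which they are disjoint.

A {\em linking form} is a double form $L$ on $M^2$, smooth off the diagonal, such that $\lk(\Gamma,\Gamma')=\int_\Gamma\int_{\Gamma'}L$ for disjoint loops. By approximation it makes no difference whether the loops are required to be embedded.

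\begin{defn}\label{d:short}
We call $\Sigma$ a {\em system of short paths} if at least one of the following conditions holds.
\begin{itemize}
\item[(a)] For some Riemannian metric and some $N$, every path in $\Sigma$ consists of at most $N$ minimal geodesics.
\item[(b)] All $\Omega_{T,S}$ have full measure, and for some integrable linking form $L$ the integrals of $|L|$ over
\begin{gather*}
\phi_{[0,T]}x\times\sigma(\psi_Sy,y)~,\qquad\sigma(\phi_Tx,x)\times\psi_{[0,S]}y~,\\
\sigma(\phi_Tx,x)\times\sigma(\psi_Sy,y)
\end{gather*}
have mean $o(TS)$ as $T,S\to\infty$.
\end{itemize}
\end{defn}

The minimal geodesics used in~\cite{vog} are the case $N=1$ of (a). Condition (b) is that of~\cite[Definition~3]{vog}, except that we allow any integrable linking form and ask for measurability in place of continuity almost everywhere.

\begin{example}\label{e:exist}
There is a system of type (a) such that $\Omega_{T,S}$ has full measure for all $X,Y,T,S$. Take a metric which is flat near a point $o$. By $\exp_o$ we identify the complement of the cut locus of $o$, which has full measure, with a bounded star--shaped domain $G\subset\mathbb{R}^3$. Choose $0<\delta<1$ such that $\delta G$ lies in a small cube on which $d$ is the Euclidean distance. For $a,b\in G$ let $\sigma(a,b)$ consist of the four straight segments
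\begin{equation*}
a\longrightarrow\delta a\longrightarrow\delta(b_1,b_2,a_3)\longrightarrow\delta b\longrightarrow b~.
\end{equation*}
They are radial, horizontal, vertical and radial, and each is a minimal geodesic. For all other pairs take any minimal geodesic.

By Lemma~\ref{l:flux}, each flow line almost always misses the other loop. A given polygonal path meets the segment from $c$ to $\delta c$, or the vertical line through $\delta c$, only for a null set of points $c\in G$. Since the flows preserve $\mu$, Fubini's theorem shows that the radial and vertical segments of each closing path almost always miss the other closing path. The two horizontal segments almost always lie at different heights.
\end{example}

\begin{example}\label{e:hopf}
For minimal geodesics $\Omega_{T,S}$ can be empty. On the round sphere $S^3\subset\mathbb{C}^2$ let $\phi_tx=\psi_tx=e^{it}x$. For every $x$ we may choose as $\sigma(-x,x)$ a half great circle through one fixed point $o$. If $T$ and $S$ are odd multiples of $\pi$, all the loops then pass through $o$. So the disjointness asserted in~\cite[Theorem~5]{vog} does not hold for every choice of minimal geodesics. For this reason we integrate over $\Omega_{T,S}$ below.
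\end{example}

\begin{lem}\label{l:poly}
If $P$ and $Q$ are disjoint loops, each consisting of at most $N$ minimal geodesics, then $|\lk(P,Q)|\le C(N)$.
\end{lem}
\begin{proof}
It suffices to find $\varepsilon>0$ such that $|\lk|\le9$ for disjoint $3\varepsilon$-triangles. Indeed, regard $P$ and $Q$ as $\varepsilon$-polygons with a bounded number of vertices and decompose both by Lemma~\ref{l:cut}(i). Displace the vertices in the decomposition of $Q$ slightly and generically. This changes $Q$ by a small homotopy and preserves the decomposition. It also makes the triangles of $Q$ disjoint from those of $P$, because almost every geodesic misses a given loop by Lemma~\ref{l:flux}. Bilinearity then gives the bound.

Suppose there is no such $\varepsilon$. Then there is a sequence of pairs of disjoint triangles with $|\lk|>9$ whose diameters tend to zero. We pass to subsequences freely. No side is a point, since the triangle would then be the zero cycle. Loops in disjoint balls are unlinked, so both triangles converge to the same point. In a chart around this point, the tangent direction of each of the six sides converges uniformly to a constant direction. Choose linear coordinates $(z,w)\in\mathbb{R}\times\mathbb{R}^2$ such that $dz$ vanishes on none of the six limits. The sides are then graphs of functions $w(z)$ of uniformly bounded slope. They all solve the geodesic equation, which takes the form $w''=F(z,w,w')$ with $F$ smooth.

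Consider one of the nine pairs formed by a side of each triangle. Let $v$ be the difference of the two functions on the interval $I$ where both are defined; pairs with $I=\emptyset$ can be ignored. The sides are disjoint, so $v$ has no zero. Since $F$ is Lipschitz on compact sets, $W=(v,v')$ satisfies $|W'|\le C|W|$, uniformly along the sequence. Hence $W/|W|$ is $C$-Lipschitz. As the length of $I$ tends to zero, $W/|W|$ converges uniformly to a nonzero constant $(a,b)\in\mathbb{R}^2\times\mathbb{R}^2$.

Choose a linear form $\xi$ on $\mathbb{R}^2$ such that, for each pair of sides, $(\xi a,\xi b)\ne(0,0)$ and $\xi v\neq0$ at the end points of all the intervals $I$. This excludes only countably many lines of forms. Far out in the sequence, either $\xi v$ or its derivative has no zero on $I$. Thus $\xi v$ has at most one zero, and this zero is simple and interior. In other words, under the projection $(z,w)\mapsto(z,\xi w)$ each pair of sides has at most one crossing, which is transversal. The linking number is the signed number of crossings at which the first triangle lies above the second. So $|\lk|\le9$, a contradiction.
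\end{proof}

\begin{thm}\label{t:compare}
Let $\Sigma$ be a system of short paths. In case {\rm(a)} let $f_{T,S}$ be formed with the metric belonging to $\Sigma$. Then, as $T,S\to\infty$,
\begin{equation*}
\int_{(p,q)\in M^2}\int_{(x,y)\in\Omega_{T,S}}\big|\lk(\Gamma_T,\Gamma'_S)-f_{T,S}\big|=o(TS)~.
\end{equation*}
\end{thm}
\begin{proof}
(a) We have $\Gamma_T=A_T+P$ and $\Gamma'_S=B_S+Q$, where
\begin{equation*}
P=\gamma(p,\phi_Tx)+\sigma(\phi_Tx,x)-\gamma(p,x)
\end{equation*}
depends only on $(p,x)$, and the analogous loop $Q$ depends only on $(q,y)$. Both consist of at most $N+2$ minimal geodesics. By Lemma~\ref{l:flux}, almost always $A_T$ misses $B_S$ and $Q$, and $B_S$ misses $P$. If also $(x,y)\in\Omega_{T,S}$, then $P$ misses $Q$, and
\begin{equation*}
\lk(\Gamma_T,\Gamma'_S)-f_{T,S}=\lk(A_T,Q)+\lk(P,B_S)+\lk(P,Q)~.
\end{equation*}
By Lemmas~\ref{l:flux} and~\ref{l:poly}, the integral in question is at most $C(1+T+S)$.

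(b) Let $E$ be the integral of $L$ over the product of the two flow lines. By assumption $\|\lk(\Gamma_T,\Gamma'_S)-E\|=o(TS)$. For a function $h\ge0$ on $M$, the arc length integral of $h$ along $\phi_{[0,T]}x$ has mean at most $CT\|h\|$, and similarly for $\psi$. Along each geodesic in $A_T$ or $B_S$ it has mean at most $C\|h\|$, by \eqref{g:geod} and Liouville's theorem. Apply this in both variables to the pointwise norm of $L$, for the eight pairs of arcs which contribute to $f_{T,S}-E$. We obtain $\|f_{T,S}-E\|\le C(1+T+S)\|L\|$.
\end{proof}

\begin{rem}
The following is not used later. It shows that systems of short paths independent of $X,Y$ also exist in the exact sense of~\cite{vog}. The system of Example~\ref{e:exist} is continuous on $G\times G$. We claim that it satisfies (b) whenever $|L|\le Cd^{-2}$, which is de Rham's estimate for the form used in~\cite{vog}.

The length measure of a vertical or radial segment has mean at most $C\mu$. For vertical segments this holds because the Jacobian $J$ of $\exp_o$ is bounded on $G$. For radial segments it follows from Bishop's inequality $J(a)\le CJ(ta)$ for $a\in G$ and $0\le t\le1$, cf.~\cite{cha}. For the flow lines the mean is at most $CT\mu$ or $CS\mu$. Since $\int_Md(z,\cdot)^{-2}\mu$ is bounded in $z$, all pairs of pieces occurring in (b) contribute at most $C(1+T+S)$, except possibly two horizontal segments. Let $h$ be their difference in height. Let $e(s)$ be the signed horizontal distance from the point at arc length $s$ on the first segment to the line of the second. As $e$ is affine, the integral of $d^{-2}$ over the two segments is at most
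\begin{equation*}
\int\frac{\pi\,ds}{\sqrt{h^2+e(s)^2}}\le\int\frac{\pi\,ds}{\sqrt{|h\,e(s)|}}\le\frac{C}{\sqrt{|h\,e(0)|}}~.
\end{equation*}
For a fixed second segment, $h$ and $e(0)$ are two Cartesian coordinates of the initial point of the first. This point has bounded density in the cube, so the mean is bounded.
\end{rem}

\section{The asymptotic linking number and Arnold's theorem}

We use von Neumann's mean ergodic theorem in the following form, cf.~\cite{kre}. If $U$ denotes composition with a measure preserving map of a probability space, then the averages $U_mf=\frac1m\sum_{i=0}^{m-1}U^if$ converge in $L^1$ for every $f\in L^1$. We write $U_\infty f$ for the limit.

\begin{prop}\label{p:limit}
As $T,S\to\infty$, the functions $f_{T,S}/TS$ converge in $L^1(M^4)$. The limit is an integrable function $\lambda_{X,Y}$ of $(x,y)$ alone, and it is the same for all Riemannian metrics.
\end{prop}
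\begin{proof}
Let $U$ and $V$ be the isometries of $L^1(M^4)$ induced by $x\mapsto\phi_1x$ and $y\mapsto\psi_1y$. As cycles,
\begin{equation*}
A_{T+T'}(p,x)=A_T(p,x)+A_{T'}(p,\phi_Tx)~,
\end{equation*}
and likewise for $B$. If $m,n$ are the integer parts of $T,S$, bilinearity therefore gives
\begin{equation*}
f_{T,S}=mn\,U_mV_nf_{1,1}+r~,
\end{equation*}
where $r$ is a sum of $m+n+1$ functions $U^iV^jf_{t,s}$ with $t,s\le1$. By Theorem~\ref{t:exact}, $\|r\|\le C(1+T+S)$. Since $U_m$ is a contraction, for $f=f_{1,1}$ we have
\begin{equation*}
\|U_mV_nf-U_\infty V_\infty f\|\le\|V_nf-V_\infty f\|+\|(U_m-U_\infty)V_\infty f\|\longrightarrow0~.
\end{equation*}
Hence $f_{T,S}/TS$ converges to $\lambda=U_\infty V_\infty f_{1,1}$.

Now form $\tilde A_T$, $\tilde B_S$ and $\tilde\lambda$ with any second metric and with new base points $\tilde p,\tilde q$. Almost everywhere on $M^6$
\begin{equation*}
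\lk(A_T,B_S)-\lk(\tilde A_T,\tilde B_S)=\lk(A_T-\tilde A_T,B_S)+\lk(\tilde A_T,B_S-\tilde B_S)~.
\end{equation*}
The flow lines cancel in $A_T-\tilde A_T$ and in $B_S-\tilde B_S$, leaving loops of bounded length. By Lemma~\ref{l:flux} the right hand side has norm at most $C(1+T+S)$. Thus $\lambda(p,x,q,y)=\tilde\lambda(\tilde p,x,\tilde q,y)$ almost everywhere, which proves the remaining claims.
\end{proof}

\begin{defn}
We call $\lambda_{X,Y}$ the {\em asymptotic linking number} of $X$ and $Y$. Its integral $\Lambda(X,Y)$ over $M^2$ is their {\em average linking number}.
\end{defn}

\begin{thm}\label{t:arnold}
For every system of short paths, and in particular for the minimal geodesics of any metric,
\begin{equation*}
\lim_{T,S\to\infty}\int_{\Omega_{T,S}}\left|\frac{1}{TS}\lk\big(\Gamma_T(x),\Gamma'_S(y)\big)-\lambda_{X,Y}(x,y)\right|=0~.
\end{equation*}
This is convergence in $L^1(M\times M)$ whenever the loops are almost always disjoint, as they are for the system of Example~\ref{e:exist} and for all systems in the sense of~\cite{vog}. Furthermore
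\begin{equation*}
\Lambda(X,Y)=\mathcal{H}(X,Y)~.
\end{equation*}
\end{thm}
\begin{proof}
The convergence follows from Theorem~\ref{t:compare} and Proposition~\ref{p:limit}. By Theorem~\ref{t:exact} every function $f_{T,S}/TS$ has integral $\mathcal{H}(X,Y)$, and so does their $L^1$-limit $\lambda_{X,Y}$.
\end{proof}

\end{document}
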